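\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\hel}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}

\title{Optimal Rates for Estimation of Totally Positive Distributions\\ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density is totally positive of order $r$ in pairs if the minors of order at most $r$ of its two-dimensional slices are nonnegative. Estimation theory has concentrated on $r=2$, although many standard examples are totally positive of every order. We determine the minimax exponent for $\beta$-H\"older densities on $[0,1]^d$ for all $r$, $\beta$ and $d$. When $d\ge3$ we assume that the minors of parallel slices agree up to a bounded factor, as they do in pairwise Markov random fields and latent tree models whose kernels are totally positive and bounded above and below. The exponent equals the univariate one precisely when $r\ge1+\beta d/2$, so in this class total positivity of high order removes the curse of dimensionality. We also find the minimax rate for two-way tables of every order, with no restriction on the cell probabilities.
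\end{abstract}

\section{Introduction}

Let $K$ be a real function on a product of two subsets of $\R$. For increasing tuples $X=(x_1,\dots,x_l)$ and $Y=(y_1,\dots,y_l)$, write $K[X,Y]=\det(K(x_a,y_b))_{a,b\le l}$. Following Karlin~\cite{Kar}, $K$ is \emph{totally positive of order $r$} ($\TP_r$) if
\begin{equation}\label{eq:tp}
K[X,Y]\ge0\qquad\text{for all increasing tuples of length } l\le r .
\end{equation}
An $(i,j)$-\emph{slice} of a function $\rho$ of $d$ variables is the function of $(x_i,x_j)$ obtained by freezing the other variables. We say that $\rho$ is $\TP_r$ \emph{in pairs} if all its slices are $\TP_r$. For positive $\rho$, the case $r=2$ is the familiar $\mathrm{MTP}_2$ condition~\cite{KR}.

H\"utter, Mao, Rigollet and Robeva~\cite{HMRR} discovered that total positivity speeds up density estimation. For bivariate $\TP_2$ densities of H\"older smoothness $\beta\in[1/2,1]$, they obtained the univariate rate $N^{-2\beta/(2\beta+1)}$ in squared Hellinger distance. The rate then stalls at $N^{-2/3}$, and for $\beta\ge2$ the constraint gives nothing. They left open the range $\beta<1/2$ and the case of higher dimension.

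Many of the examples that motivate the subject satisfy much more than $\TP_2$. Gaussian densities with nonnegative partial correlations are $\TP_r$ in pairs for every $r$. By the Karlin--McGregor theorem~\cite{KM}, so are continuous transition densities of one-dimensional diffusions, and the property passes to Markov chains and latent tree models built from such kernels. It is therefore natural to ask how much the full condition~\eqref{eq:tp} is worth, and whether the univariate rate survives for smoother densities and for more variables.

\paragraph{Main contribution.}
We show that it does, and we find the order of total positivity that is needed. For $d\ge3$ we require \emph{comparable slices}: changing the frozen variables changes each minor by at most a bounded factor (Definition~\ref{def:class}). This requirement is empty for $d=2$.

\begin{theorem}[Minimax rates, informally]\label{thm:informal}
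Let $d\ge2$, $r\ge2$ and $\beta>0$. Consider $\beta$-H\"older densities on $[0,1]^d$ that are bounded below, are $\TP_r$ in pairs and have comparable slices. With $N$ independent observations, the minimax squared Hellinger risk is
\[
\begin{cases}
N^{-\frac{2\beta}{2\beta+1}}, & \text{if } 0<\beta\le 2(r-1)/d,\\[2pt]
N^{-\frac{4(r-1)}{4(r-1)+d}}, & \text{if } 2(r-1)/d\le\beta\le2(r-1),\\[2pt]
N^{-\frac{2\beta}{2\beta+d}}, & \text{if } \beta\ge2(r-1).
\end{cases}
\]
This holds up to a power of $\log N$, except that the factor is $N^{o(1)}$ when $d\ge3$ and $\beta=2(r-1)/d$.
\end{theorem}

Thus the exponent is the univariate one exactly when $r\ge1+\beta d/2$. For Lipschitz densities of ten variables, for instance, order seven turns $N^{-1/6}$ into $N^{-2/3}$. A bivariate density that is totally positive of all orders can be estimated at the univariate rate whatever its smoothness. The case $r=d=2$ recovers the rates of~\cite{HMRR} and proves the conjecture made there for $\beta<1/2$. In $L^1$ distance, the square roots of these rates hold with no lower bound on the density. Comparability of slices cannot simply be deleted from the theorem: without it, the middle rate fails for a range of $\beta$ once $d>4(r-1)$.

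We also treat $\TP_r$ probability mass functions on an $n\times n$ grid. With no other assumption, their minimax risk is $(n/N)^{(4r-4)/(4r-3)}$ for $n\le N\le n^{4r-2}$, up to logarithmic factors.

For $r=2$, taking logarithms turns~\eqref{eq:tp} into linear inequalities, and this is the basis of the analysis in~\cite{HMRR}. For $r\ge3$ the inequalities remain nonlinear, and the minors may degenerate along unknown curves. We prove instead that a $\TP_r$ matrix is close to rank $r-1$ on all but a few of its blocks, at every scale and aspect ratio. To do so we introduce the log odds ratio of the $l\times l$ minors, which is a superadditive function of the block, and compare it in both directions with errors of low-rank approximation. The resulting count of exceptional blocks controls the metric entropy of the class.

\medskip\noindent\textbf{Related work.}
The closest work is~\cite{HMRR}. It builds on results for Monge matrices~\cite{Monge}, and related regression problems are treated in~\cite{FGS}. Our log odds ratio for $l=1$, and the fact that it telescopes, come from those papers. Maximum likelihood under total positivity of order two is studied in~\cite{RSTU,MD}. We know of no earlier rate of estimation under $\TP_r$ for $r\ge3$.

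Other routes around the curse of dimensionality postulate a factorization of the density, as in simplified vine copulas~\cite{NC}, low-rank models~\cite{VL} and graphical models~\cite{VTA}. Our class is defined by inequalities and contains every small smooth perturbation of a fixed density.

We borrow three ideas from numerical linear algebra. They are interpolation from submatrices of maximal volume~\cite{GT}, butterfly factorization~\cite{MB,LYMHY} with its error analysis by nested orthogonal projections~\cite{LZRG}, and the repeated selection of representative rows as in recursive skeletonization~\cite{MR}. The passage from entropy to risk is classical~\cite{Bir,DL}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:grid} states the results on a grid, and Section~\ref{sec:smooth} those for smooth densities. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} lists what remains open. The standard results that we quote are collected in Appendix~\ref{sec:tools}.

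\medskip\noindent\textbf{Notation.}
Throughout, $k=r-1\ge1$ and $[n]=\{1,\dots,n\}$. The squared Hellinger distance is $\hel^2(p,q)=\int(\sqrt p-\sqrt q)^2$. The constants $c$ and $C$, and those hidden in $\lesssim$ and $\asymp$, may depend on $d$, $r$ and the parameters of the class, but not on $n$ or $N$. We write $a\lessapprox b$ for $a\le Cb(\log n)^C$. Tuples are always increasing and are identified with sets, and $X\le X'$ means coordinatewise inequality. The empty minor equals one.

\section{$\mathbf{TP}_r$ distribution estimation on a grid}\label{sec:grid}

Let $\mathcal P_{n,r}$ be the set of all $\TP_r$ probability mass functions on $[n]\times[n]$, where $n\ge2$. Zero cells are allowed. We observe $N$ independent draws from some $p^*\in\mathcal P_{n,r}$. Put
\[
\psi(n,N)=\min\Big\{1,\ \Big(\frac nN\Big)^{\frac{4k}{4k+1}},\ \frac{n^2}N\Big\}.
\]

\subsection{Estimator}

If $N\notin[n,n^{4k+2}]$, let $\hat p$ be the matrix of empirical frequencies. Otherwise take a smallest Hellinger net of $\mathcal P_{n,r}$ of radius $C\psi(n,N)^{1/2}(\log n)^C$, for a large enough $C$. Let $\hat p$ be the member of the net chosen by the selection rule of Lemma~\ref{lem:select}.

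\subsection{Upper and lower bounds}

\begin{theorem}[Upper bound on a grid]\label{thm:grid-up}
For all $N\ge1$ and $p^*\in\mathcal P_{n,r}$, we have $\E\,\hel^2(\hat p,p^*)\lessapprox\psi(n,N)$.
\end{theorem}

\begin{theorem}[Lower bound on a grid]\label{thm:grid-low}
Every estimator $\tilde p$ satisfies $\sup_{p^*\in\mathcal P_{n,r}}\E\,\hel^2(\tilde p,p^*)\gtrsim\psi(n,N)$.
\end{theorem}

For $r=2$ and $n\le N\le n^6$, the rate is $(n/N)^{4/5}$. The faster rate $n/N+N^{-2/3}$ was proved in~\cite{HMRR} for cell probabilities of order $n^{-2}$ and $N\gtrsim n^2\log n$. Theorem~\ref{thm:grid-low} shows that it does not extend to the whole class.

\section{Smooth $\mathbf{TP}_r$ density estimation}\label{sec:smooth}

A function on $[0,1]^d$ is \emph{$\beta$-H\"older with constant $R$} if its partial derivatives of order at most $\lceil\beta\rceil-1$ are bounded by $R$, and those of order $\lceil\beta\rceil-1$ satisfy a H\"older condition with exponent $\beta-\lceil\beta\rceil+1$ and constant $R$.

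\begin{definition}\label{def:class}
Fix $\beta>0$, $R>1$, $L>1$ and $\rho_{\min}\in(0,1)$. Let $\cT$ be the set of densities on $[0,1]^d$ that are $\beta$-H\"older with constant $R$, are $\TP_r$ in pairs, and have \emph{comparable slices}. The last condition means that, for every $i\ne j$, any two $(i,j)$-slices $K$ and $K'$ satisfy
\begin{equation}\label{eq:comp}
K[X,Y]\le L\,K'[X,Y]\qquad\text{for all tuples of length } l\le r.
\end{equation}
Let $\cT^+=\{\rho\in\cT:\rho\ge\rho_{\min}\}$.
\end{definition}

Condition~\eqref{eq:comp} puts no lower bound on the minors, which may vanish. It holds, for a suitable $L$, in the following cases.
\begin{enumerate}
\item \emph{All bivariate $\TP_r$ densities}, since there is only one slice.
\item \emph{Pairwise Markov random fields} $\rho\propto\prod_{i<j}K_{ij}(x_i,x_j)$ whose potentials are $\TP_r$ and bounded away from zero and infinity. A slice is $f(x)K_{ij}(x,y)g(y)$, where $f$ and $g$ are also bounded away from zero and infinity. Truncated $\mathrm{MTP}_2$ Gaussians are of this form.
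\item \emph{Latent tree models} with real hidden variables and $\TP_r$ edge kernels, provided that the kernels at the observed leaves are bounded away from zero and infinity. A slice is the composition of the kernels on the path between two leaves, with weights on the hidden variables. Changing the other leaves changes these weights by a bounded factor. By the Cauchy--Binet formula, each minor of the slice is an integral of products of weights and nonnegative minors, which gives~\eqref{eq:tp} and~\eqref{eq:comp}.
\item \emph{All small $C^{2k}$ perturbations} of the density proportional to $\exp(\tau\sum_{i<j}x_ix_j)$, for $\tau>0$; see Section~\ref{sec:lower}.
\end{enumerate}

The rates are governed by the effective smoothness
\[
\gamma=\min\Big\{\beta,\ \frac{\max(\beta,2k)}{d}\Big\}.
\]
We call the case $d\ge3$, $\beta=2k/d$ \emph{borderline}.

\subsection{Estimator}

Take a smallest $L^2$ net of $\cT$ of radius $N^{-\gamma/(2\gamma+1)}$, consisting of members of $\cT$. Let $\hat\rho$ and $\check\rho$ be the members chosen by the Hellinger rule and the $L^1$ rule of Lemma~\ref{lem:select}. The main work of the paper is to bound the size of this net.

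\begin{theorem}[Metric entropy]\label{thm:entropy}
For $\delta\le1/2$, the class $\cT$ has an $L^2$ net of radius $\delta$ whose cardinality has logarithm at most $C\delta^{-1/\gamma}\log^C(1/\delta)$. In the borderline case the bound is $\delta^{-1/\gamma-o(1)}$.
\end{theorem}

\subsection{Upper and lower bounds}

\begin{theorem}[Upper bounds for smooth densities]\label{thm:up}
For $N\ge2$,
\[
\sup_{\rho^*\in\cT^+}\E\,\hel^2(\hat\rho,\rho^*)\lesssim N^{-\frac{2\gamma}{2\gamma+1}}(\log N)^C,
\qquad
\sup_{\rho^*\in\cT}\E\|\check\rho-\rho^*\|_1\lesssim N^{-\frac{\gamma}{2\gamma+1}}(\log N)^C .
\]
In the borderline case, $(\log N)^C$ is replaced by $N^{o(1)}$.
\end{theorem}

\begin{theorem}[Lower bounds for smooth densities]\label{thm:low}
Every estimator $\tilde\rho$ satisfies
\[
\sup_{\rho^*\in\cT^+}\E\,\hel^2(\tilde\rho,\rho^*)\gtrsim N^{-\frac{2\gamma}{2\gamma+1}},
\qquad
\sup_{\rho^*\in\cT^+}\E\|\tilde\rho-\rho^*\|_1\gtrsim N^{-\frac{\gamma}{2\gamma+1}} .
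\]
\end{theorem}

These two theorems make Theorem~\ref{thm:informal} precise. The next result shows that the Hellinger upper bound needs some hypothesis such as~\eqref{eq:comp}.

\begin{proposition}\label{prop:needed}
Let $d>4k$ and $2k/d\le\beta\le2k-1$. If~\eqref{eq:comp} is dropped from the definition of $\cT^+$, the minimax squared Hellinger risk is at least $cN^{-(4k-1)/(4k+d-2)}$. This is polynomially larger than $N^{-2\gamma/(2\gamma+1)}=N^{-4k/(4k+d)}$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:structure} develops the structure of $\TP_r$ matrices. The upper bounds follow in Sections~\ref{sec:pf-grid} and~\ref{sec:pf-smooth}, and the lower bounds in Section~\ref{sec:lower}.

In the upper bounds, $n$ is a large power of two. To construct a net, we attach to each member of a class a binary string, called its \emph{record}, so that members with the same record are close. If all records have at most $m$ bits, one member per record gives a net of size at most $2^{m+1}$.

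\subsection{The local rank of a totally positive matrix}\label{sec:structure}

In this subsection $A$ is a matrix with at most $2n$ rows and at most $2n$ columns, whose entries are bounded by a constant $C_0$. We fix a threshold $\eps\ge n^{-C_0}$. Constants may depend on $C_0$.

\subsubsection{Minors and low-rank approximation}

We identify a submatrix with its index set $I\times J$, and call it a \emph{block} if $I$ and $J$ are intervals. For a submatrix $B$, let $V_l(B)$ be the largest absolute value of an $l\times l$ minor of $B$, or zero if there is none. Let $\sigma_l(B)$ be the distance, in the entrywise maximum norm, from $B$ to the matrices of rank less than $l$. Both quantities increase with $B$, and $\sigma_l$ decreases with $l$. The first lemma is the maximal-volume principle of~\cite{GT}.

\begin{lemma}\label{lem:vol}
Let $0\le l\le k$.
\begin{enumerate}
\item[(a)] Let $X,Y$ be $l$-tuples in $B$ with $A[X,Y]\ne0$. Every row of $B$ is entrywise within $V_{l+1}(B)/|A[X,Y]|$ of a linear combination of the rows $X$ of $B$, with coefficients bounded by $V_l(B)/|A[X,Y]|$. The same holds for columns.
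\item[(b)] We have $V_l(B)\sigma_{l+1}(B)\le V_{l+1}(B)\le(l+1)^2V_l(B)\sigma_{l+1}(B)$. Hence $\sigma_1\cdots\sigma_{l+1}\le V_{l+1}\lesssim\sigma_1\cdots\sigma_{l+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a row $x$, take the combination that agrees with it on the columns $Y$. Cramer's rule bounds the coefficients. By Schur's formula, the error in column $y$ is zero or $\pm A[X\cup x,Y\cup y]/A[X,Y]$. This proves (a), and taking a largest minor gives the left inequality in (b).

Let $S$ be an invertible submatrix of $B$ of order $l+1$. The entries of $S^{-1}$ are bounded by $V_l(B)/|\det S|$. There is a matrix $E$ with entries bounded by $\sigma_{l+1}(B)$ such that $S-E$ is singular. So $1\le\|S^{-1}E\|_{\rm op}\le(l+1)^2V_l(B)\sigma_{l+1}(B)/|\det S|$.
\end{proof}

\subsubsection{Odds ratios of minors}

From now on $A$ is \emph{strict}, meaning that all its minors of order at most $r$ are positive. For $1\le l\le k$ and $l$-tuples $X\le X'$ and $Y\le Y'$, set
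\[
\chi(X,X';Y,Y')=\log\frac{A[X,Y]\,A[X',Y']}{A[X,Y']\,A[X',Y]} .
\]
Suppose first that $X=U\cup x$, $X'=U\cup x'$, $Y=W\cup y$ and $Y'=W\cup y'$, where $x<x'$ and $y<y'$. Sylvester's determinant identity reads
\begin{equation}\label{eq:syl}
A[X,Y]\,A[X',Y']-A[X,Y']\,A[X',Y]=A[U,W]\,A[X\cup X',Y\cup Y'],
\end{equation}
so $\chi\ge0$ in this case. In general, one can pass from $X$ to $X'$ by raising one entry at a time, starting with the last, and likewise from $Y$ to $Y'$. Since $\chi$ is additive along such chains, it is always nonnegative. It can only increase when $X$ or $Y$ is lowered, or when $X'$ or $Y'$ is raised.

For a submatrix $B$, let $\mu_l(B)$ be the value of $\chi$ at its first $l$ and last $l$ rows and its first $l$ and last $l$ columns. Put $\mu_l(B)=0$ if $B$ has fewer than $l$ rows or columns. Then $\mu_l$ increases with $B$. For a block, $\mu_l$ telescopes into one nonnegative term for each $(l+1)\times(l+1)$ block inside it. Therefore
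\begin{equation}\label{eq:super}
\textstyle\sum_t\mu_l(B_t)\le\mu_l(B)\qquad\text{for disjoint blocks $B_t$ in a block $B$.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $1\le l\le k$.
\begin{enumerate}
\item[(a)] Every submatrix satisfies $\sigma_{l+1}(B)\lesssim\sigma_l(B)\mu_l(B)$.
\item[(b)] Let $\mu_l(B)\le1$, and let $X\le X'$ and $Y\le Y'$ be $l$-tuples in $B$. If the four submatrices that they define all have $\sigma_l\ge s>0$, then $\chi(X,X';Y,Y')\lesssim\sigma_{l+1}(B)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $B$ has more than $l$ rows and columns. Let $S$ be a submatrix of order $l+1$ with determinant $V_{l+1}(B)$. Then $\sigma_j(S)\le\sigma_j(B)$ for each $j$, while the products over $j\le l+1$ are comparable by Lemma~\ref{lem:vol}. Hence $\sigma_j(S)\asymp\sigma_j(B)$ for $j\le l+1$, and $V_{l-1}(S)\asymp V_{l-1}(B)$. Apply~\eqref{eq:syl} in $S$, choosing $U,W$ with $A[U,W]=V_{l-1}(S)$. The left side equals $A[X,Y]A[X',Y'](1-e^{-\chi})$, so
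\[
V_{l-1}(B)V_{l+1}(B)\lesssim V_l(B)^2\mu_l(B).
\]
By Lemma~\ref{lem:vol}(b), this is the claim.

(b) Let $M$ have rank at most $l$ and lie within $\delta=\sigma_{l+1}(B)$ of $B$. Since $\chi\le1$, we may assume that $\delta/s$ is small. The inverse of each of the four submatrices has entries bounded by $V_{l-1}/V_l\le1/s$. So each of the four minors of $M$ is $1+O(\delta/s)$ times the corresponding minor of $A$. The rank of $M$ forces $M[X,Y]M[X',Y']=M[X,Y']M[X',Y]$, and the claim follows.
\end{proof}

Call a submatrix $Q$ \emph{$l$-flat} if $\mu_j(Q)\le1$ for all $1\le j\le l$. For such $j$, let $X_0$ and $Y_0$ be the first $j$ rows and columns of $Q$. Put $a_j(X)=A[X,Y_0]$ and $b_j(Y)=A[X_0,Y]/A[X_0,Y_0]$, and put $a_0=b_0=1$. Since $0\le\chi(X_0,X;Y_0,Y)\le1$,
\begin{equation}\label{eq:factor}
a_j(X)b_j(Y)\le A[X,Y]\le e\,a_j(X)b_j(Y)\qquad\text{for all $j$-tuples in $Q$.}
\end{equation}
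Call $Q$ \emph{regular} (at threshold $\eps$) if $\mu_l(Q)\le1$ for every $l\le k$ such that $\sigma_l(Q)>\eps$. A regular $Q$ with $\sigma_l(Q)>\eps$ is $\min(l,k)$-flat.

\subsubsection{Partition into regular squares}

Number the rows and the columns consecutively. A \emph{dyadic interval of length $u$}, where $u$ is a power of two, is the set of existing indices in an interval $(tu,(t+1)u]$ with $t$ an integer. A \emph{dyadic square of side $u$} is a product of two such intervals.

\begin{lemma}\label{lem:part}
Let $\lambda\le v\le2n$ be powers of two, and let $A$ have at most $v$ rows and at most $v$ columns. Then $A$ can be partitioned into regular dyadic squares of side at least $\lambda$ and irregular dyadic squares of side $\lambda$, so that the sum of all the sides is $\lessapprox v$. If $\lambda=1$, all the squares are regular.
\end{lemma}

\begin{proof}
Fix a side $u$ and $l\le k$. The squares of side $u$ form an array with at most $2v/u$ antidiagonals. Let $Q_1,\dots,Q_m$ be the squares on one antidiagonal that have $\sigma_l>\eps$ and $\mu_l>1$, listed with rows increasing and columns decreasing. Suppose that $m\ge3$. By Lemma~\ref{lem:vol}, there are $l\times l$ minors $A[X,Y']\ge\eps^l$ in $Q_1$ and $A[X',Y]\ge\eps^l$ in $Q_m$. The rows of $Q_2,\dots,Q_{m-1}$ lie between $X$ and $X'$, and their columns lie between $Y$ and $Y'$. By~\eqref{eq:super},
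\[
m-2\le\chi(X,X';Y,Y')\le2\log(l!\,C_0^l/\eps^l)\lesssim\log n .
\]
Hence there are $O((v/u)\log n)$ irregular squares of side $u$.

Start from the square of side $v$, and split each irregular square into four until the side reaches $\lambda$. At each scale, the squares produced have total side $O(v\log n)$. Finally, a single entry has $\mu_l=0$ and is regular.
\end{proof}

\subsubsection{Counting blocks of high rank}

The next lemma is the source of the exponent $k$ in our rates. It is important that the bound involves $\sigma_{l+1}(Q)$ and not the size of the entries of $Q$.

\begin{lemma}\label{lem:count}
Let $Q$ be an $l$-flat block, where $1\le l\le k$. Let $I_1<\dots<I_p$ and $J_1<\dots<J_q$ be disjoint intervals of its rows and columns. Then
\[
\#\{(a,b):\sigma_{l+1}(I_a\times J_b)\ge\eps\}\ \lessapprox\ p+q+\big(\sigma_{l+1}(Q)/\eps\big)^{1/l}.
\]
\end{lemma}

\begin{proof}
We use induction on $l$, and call the cells being counted \emph{bad}. For a set $I$ of at least $l$ rows of $Q$, put
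\[
\alpha(I)=\max_{X\subset I}a_l(X)\Big/\max_{U\subset I}a_{l-1}(U).
\]
Define $\alpha'(J)$ from $b_l$ and $b_{l-1}$ in the same way. By~\eqref{eq:factor} and Lemma~\ref{lem:vol},
\begin{equation}\label{eq:product}
\sigma_l(I\times J)\asymp\alpha(I)\alpha'(J).
\end{equation}
Discard the intervals that belong to no bad cell. We have $\sigma_l\ge\eps$ on bad cells and $\sigma_l\le C_0$ on all cells. So the remaining values $\alpha(I_a)$ differ by factors $O(1/\eps)$, as do the values $\alpha'(J_b)$. Sort both families into $O(\log n)$ classes, within which the values differ by factors of at most two. It suffices to treat one pair of classes that contains a bad cell. After relabeling, we may thus assume that \emph{every} cell has $\sigma_l\asymp s$, for some $s\gtrsim\eps$.

The \emph{depth} of $I_a$ is $\min(a-1,p-a)$, and the depth of $J_b$ is $\min(b-1,q-b)$. Let $P_0\lessapprox1$ be a power of two, chosen below. At most $2P_0(p+q)$ cells have a row or column depth less than $P_0$. It remains to fix powers of two $P,P'\ge P_0$, and to bound the number $M$ of bad cells whose depths lie in $[P,2P)$ and $[P',2P')$. Note that $M\le4PP'$. We assume that $M\ge1$.

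Let $I^-$ and $I^+$ be the intervals spanned by the first $P$ and the last $P$ row intervals. Define $J^-$ and $J^+$ likewise with $P'$. We claim that each of the four corners satisfies
\begin{equation}\label{eq:corner}
s\,(PP')^{l-1}\lessapprox\sigma_l(I^\pm\times J^\pm).
\end{equation}
For $l=1$ this is clear. For $l\ge2$, a corner is $(l-1)$-flat and contains $PP'$ cells with $\sigma_l\ge cs$. The induction hypothesis at threshold $cs$ gives
\[
PP'\le\Lambda\Big(P+P'+\big(\sigma_l(I^\pm\times J^\pm)/s\big)^{1/(l-1)}\Big)
\]
for some $\Lambda\lessapprox1$. The choice $P_0\ge4\Lambda$ yields~\eqref{eq:corner}.

Let $X^\pm$ maximize $a_l$ in $I^\pm$, and let $Y^\pm$ maximize $b_l$ in $J^\pm$. Then $\alpha(X^\pm)\ge\alpha(I^\pm)$ and $\alpha'(Y^\pm)\ge\alpha'(J^\pm)$. By~\eqref{eq:product}, the four submatrices $X^\pm\times Y^\pm$ also satisfy~\eqref{eq:corner}. The $M$ bad cells lie between these tuples, and each has $\mu_l\gtrsim\eps/s$ by Lemma~\ref{lem:two}(a). Combining~\eqref{eq:super} with Lemma~\ref{lem:two}(b), we obtain
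\[
\frac{M\eps}{s}\lesssim\chi(X^-,X^+;Y^-,Y^+)\lessapprox\frac{\sigma_{l+1}(Q)}{s\,(PP')^{l-1}} .
\]
Since $M\le4PP'$, it follows that $M^l\lessapprox\sigma_{l+1}(Q)/\eps$.
\end{proof}

Let $Q$ be a regular dyadic square of side $u$, and let $I$ be a dyadic interval of its rows. Let $\cJ_Q(I)$ be the partition of the columns of $Q$ into maximal dyadic intervals $J$ with $\sigma_r(I\times J)\le\eps$. It exists because a single column has $\sigma_r=0$. Summing over all dyadic $I$, we have
\begin{equation}\label{eq:blocks}
\sum_I|\cJ_Q(I)|\lessapprox m(Q):=\min\Big\{u^2,\ u+\big(\sigma_r(Q)/\eps\big)^{1/k}\Big\}.
\end{equation}
Indeed, there are at most $2u$ intervals $I$, so the bound $u^2$ is trivial. Each $J\in\cJ_Q(I)$ is either the full set of columns or has a parent $\bar J$ with $\sigma_r(I\times\bar J)>\eps$. If such a parent exists, then $Q$ is $k$-flat. Lemma~\ref{lem:count} then counts the rectangles $I\times\bar J$ of each of the $O(\log^2n)$ possible shapes.

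\subsubsection{Encoding a regular square}

We now build a butterfly factorization~\cite{MB,LYMHY,LZRG} adapted to these partitions.

\begin{lemma}\label{lem:butterfly}
A regular dyadic square $Q$ has a record of $\lessapprox m(Q)$ bits that determines a matrix at root mean square distance $\lessapprox\eps$ from $Q$.
\end{lemma}

\begin{proof}
For each dyadic $I$ and each $J\in\cJ_Q(I)$, we define a subspace $U_{I,J}\subset\R^I$ of dimension at most $k$. If $I$ has length one, let $U_{I,J}=\R^I$. Otherwise let $I'$ and $I''$ be the halves of $I$. Then $J$ lies in some $J'\in\cJ_Q(I')$ and in some $J''\in\cJ_Q(I'')$. Put $W=U_{I',J'}\oplus U_{I'',J''}$, where an empty half contributes nothing. Choose a matrix $M$ of rank at most $k$ within $\eps$ of the block $A_{I\times J}$. Let $U=U_{I,J}\subset W$ be the column space of $\Pi_WM$, where $\Pi$ denotes orthogonal projection. The orthogonal projection $\Pi_W-\Pi_U$ annihilates $M$, so
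\begin{equation}\label{eq:level}
\|(\Pi_W-\Pi_U)A_{I\times J}\|_F^2\le\eps^2|I||J|.
\end{equation}
Let $A_t$ be obtained from $Q$ by projecting the columns of each block $I\times J$ onto $U_{I,J}$, for $I$ of length $2^t$ and $J\in\cJ_Q(I)$. Then $A_0=Q$. By~\eqref{eq:level}, consecutive matrices $A_t$ are at root mean square distance at most $\eps$. Thus the last one, $A_T$ with $2^T$ equal to the side $u$ of $Q$, is within $T\eps$ of $Q$.

Fix an orthonormal basis of each $U_{I,J}$. We record three things: the partitions $\cJ_Q(I)$; for each pair $(I,J)$, the matrix of size at most $2k\times k$ that expresses the basis of $U$ in the basis of $W$; and, for each column of $A_T$, its at most $k$ coordinates in the top-level basis. Each column of $A_T$ is a product of $T$ block-diagonal matrices with orthonormal columns and a coordinate vector of norm at most $C_0\sqrt u$. So rounding all recorded numbers to multiples of $n^{-C}$ changes each entry by at most $\eps$. The length of the record is bounded by~\eqref{eq:blocks}.
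\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid-up}}\label{sec:pf-grid}

The empirical frequencies have risk at most $\min(2,n^2/N)$; see~\cite[Appendix~B]{HMRR}. We may therefore assume that $n\le N\le n^{4k+2}$. Put $\eps=\psi(n,N)^{1/2}\ge n^{-2k}$. Padding with zeros, we may take $n$ to be a power of two.

Given $p\in\mathcal P_{n,r}$, use Lemma~\ref{lem:whitney} to choose a strict matrix $A$ entrywise within $\eps^2/n^2$ of $p$. Apply Lemma~\ref{lem:part} with $v=n$, $\lambda=1$ and threshold $\eps^3/n^2$. Replace by zero every square whose entries are all at most $\eps^2/n^2$. Any other square $Q$ is $1$-flat, so $A(x,y)\asymp a_1(x)b_1(y)$ on $Q$. Sort its rows by $\lfloor\log_2a_1\rfloor$ and its columns by $\lfloor\log_2b_1\rfloor$. This divides $Q$ into submatrices $S$, each with entries of a single order of magnitude. Again replace by zero those whose entries are all at most $\eps^2/n^2$. The others involve $O(\log n)$ classes of rows and of columns.

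For a remaining $S$, let $m_S$ be the least integer power of two that bounds its entries. The matrix $S/m_S$ is regular at threshold $\eps$. Indeed, $\sigma_l(S/m_S)>\eps$ implies $\sigma_l(Q)>\eps^3/n^2$, and hence $\mu_l(S)\le\mu_l(Q)\le1$. If $Q$ has side $u$, Lemma~\ref{lem:butterfly} encodes $S/m_S$, viewed as a matrix in its own right, in
\[
\lessapprox\min\{u^2,u+\eps^{-1/k}\}\le2u\,\eps^{-1/(2k)}
\]
bits. Let $\tilde A$ be the positive part of the rescaled reconstruction. Then
\[
\sum_S\big(\sqrt A-\sqrt{\tilde A}\,\big)^2\le\sum_S\frac{(A-\tilde A)^2}{A}\lessapprox\eps^2m_S|S|\lesssim\eps^2\sum_SA .
\]
The discarded entries have total mass at most $\eps^2$, so $\hel^2(p,\tilde A)\lessapprox\eps^2$. The squares, the classes and the numbers $m_S$ take $\lessapprox n$ further bits. The whole record has $\lessapprox n\eps^{-1/(2k)}\asymp N\eps^2$ bits, and Lemma~\ref{lem:select} completes the proof.

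\subsection{Proof of Theorems~\ref{thm:entropy} and~\ref{thm:up}}\label{sec:pf-smooth}

\subsubsection{Discretization and the critical bivariate case}\label{sec:disc}

Until Section~\ref{sec:finish}, assume that $\beta\le k$ and put $\eps=n^{-\beta}$. Write $G_m=\{1/m,2/m,\dots,1\}$. Smoothness enters in two ways.

First, Taylor expansion in the row variable has $\lceil\beta\rceil\le k$ terms. So a submatrix $B$ of a slice of $\rho\in\cT$, whose rows lie in an interval of length $w$, satisfies
\begin{equation}\label{eq:taylor}
\sigma_r(B)\lesssim w^\beta .
\end{equation}
Second, for $\rho,\rho'\in\cT$,
\begin{equation}\label{eq:sample}
\|\rho-\rho'\|_2^2\lesssim\eps^2+n^{-d}\sum_{x\in G_n^d}(\rho(x)-\rho'(x))^2 .
\end{equation}
To see this, note that near each grid cell $\rho-\rho'$ is within $O(\eps)$ of a Taylor polynomial. On the cell, that polynomial is bounded by a constant times its largest absolute value on an adjacent product of $\lceil\beta\rceil$ consecutive grid points per axis.

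Suppose that $d=2$ and $\beta=k$. Choose a strict matrix within $\eps$ of the restriction of $\rho$ to $G_n^2$, and apply Lemma~\ref{lem:part} with $v=n$ and $\lambda=1$. By~\eqref{eq:taylor}, a square of side $u$ has $\sigma_r(Q)\lesssim u^k\eps$, so $m(Q)\lesssim u$. Lemma~\ref{lem:butterfly} and~\eqref{eq:sample} now give a net of radius $\lessapprox\eps$ with log-cardinality $\lessapprox n=\eps^{-1/k}$.

\subsubsection{Thinning a grid}

In general dimension, we show that the values of $\rho$ on a product set are determined by its values on a much smaller product set, together with a short record. Let $v\le2n$ be a power of two. A \emph{$v$-grid} is a set $S=S_1\times\dots\times S_d$ with $G_{v/2}\subset S_i\subset G_n$ and $|S_i|\le v$ for each $i$. Thus $G_n^d$ is a $2n$-grid. Let $v_*$ be the largest power of two not exceeding $n^{\beta/(2k)}$, and put
\[
D(v)=(2n/v)^{\beta/(2k-\beta)}\ge1 .
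\]

\begin{lemma}\label{lem:thin}
Let $v_*\le v'<v\le2n$ be powers of two, and let $S$ be a $v$-grid. Each $\rho\in\cT$ can be given a record of $\lessapprox(v/v')^{2d}\,vD(v)^{d-1}$ bits, specifying a $v'$-grid $S'\subset S$, such that densities $\rho,\rho'$ with the same record satisfy
\[
\max_S|\rho-\rho'|\le C\Big(\eps+\max_{S'}|\rho-\rho'|\Big).
\]
\end{lemma}

\begin{proof}
We thin a single axis $i$, using about the other axes only that they have at most $v$ points. Doing this for each axis in turn proves the lemma. Write $D=D(v)$. Let $\lambda\le v$ be a power of two, chosen in Step~3, and call the dyadic intervals of $S_i$ of length $\lambda$ \emph{groups}.

\emph{Step 1: blocks and pivots.} Fix $j\ne i$ and restrict one $(i,j)$-slice of $\rho$ to $S_i\times S_j$. Let $A$ be a strict matrix whose minors of order at most $r$ are within $\eps^r/6$ of those of this restriction. Partition $A$ by Lemma~\ref{lem:part}. Divide each regular square $Q$ into the blocks $I\times J$, where $I$ is a group and $J\in\cJ_Q(I)$.

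Let $Q$ have side $u$. Since $S_i\supset G_{v/2}$, its rows lie in an interval of length $2u/v$. By~\eqref{eq:taylor},
\[
(\sigma_r(Q)/\eps)^{1/k}\lesssim(un/v)^{\beta/k}\le u^{\beta/k}D^{2-\beta/k}.
\]
If $u\ge D$, the right side is at most $uD$, because $\beta\le k$. If $u\le D$, then $u^2\le uD$. In both cases $m(Q)\lesssim uD$. By~\eqref{eq:blocks} and Lemma~\ref{lem:part}, the total number of blocks is $\lessapprox vD$.

For a block $B=I\times J$ in $Q$, let $l\le k$ be the number of indices $t\ge1$ with $\sigma_t(B)>\eps$. Then $Q$ is $l$-flat. Using the factorization~\eqref{eq:factor} for $Q$, let $X$ maximize $a_l$ in $I$ and let $Y$ maximize $b_l$ in $J$, breaking ties lexicographically. We call $X$ and $Y$ the \emph{pivots} of $B$; they are empty if $l=0$. By Lemma~\ref{lem:vol}(b),
\begin{equation}\label{eq:pivot}
A[X,Y]\ge V_l(B)/e,\qquad V_l(B)\ge\eps^l,\qquad V_{l+1}(B)\lesssim\eps V_l(B).
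\end{equation}
The tuple $X$ depends only on $(Q,I,l)$. Hence $Q$ contributes at most $k^2u/\lambda$ pivot rows, and there are $\lessapprox v/\lambda$ pivot rows in all.

For a group $I$, let $\cC_j(I)$ consist of the pivot columns of all blocks with rows $I$, together with the columns of all irregular squares with rows $I$. Then
\begin{equation}\label{eq:cols}
\textstyle\sum_I|\cC_j(I)|\lessapprox vD .
\end{equation}

\emph{Step 2: the pivots serve every slice.} Let $K$ be any $(i,j)$-slice of $\rho$, and let $B$ be a block with pivots $X,Y$ of length $l$. By~\eqref{eq:comp},~\eqref{eq:pivot} and the choice of $A$, we have $K[X,Y]\gtrsim V_l(B)$. For the same reasons, the minors of $K$ in $B$ are $O(V_l(B))$ in order $l$ and $O(\eps V_l(B))$ in order $l+1$. Apply Lemma~\ref{lem:vol}(a) to $K$. On $B$, each row of $K$ is within $O(\eps)$ of a combination of the rows $X$ with coefficients $O(1)$, and likewise each column with respect to $Y$.

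\emph{Step 3: the record.} Carry out Step~1 for all $j\ne i$. Call a group $I$ \emph{heavy} if $|\cC_j(I)|>\lambda^2D$ for some $j$. By~\eqref{eq:cols}, the heavy groups contain $\lessapprox v/\lambda$ rows. Choose $\lambda\lessapprox v/v'$ so large that the rows of heavy groups and the pivot rows number at most $v'/2$ together. For large $n$ we can have $\lambda\le v$, since $v'\ge v_*$. Let $S_i'$ consist of these rows and $G_{v'/2}$. Put
\[
E=\bigcup_{I\text{ not heavy}}\{x\in S:\ x_i\in I,\ x_j\in\cC_j(I)\text{ for all }j\ne i\},
\]
so that $|E|\le v(\lambda^2D)^{d-1}$. Record all the squares, blocks and pivots, and the values $\lfloor\rho(x)/\eps\rfloor$ for $x\in E$. This record has the stated length.

\emph{Step 4: stability.} Let $\rho$ and $\rho'$ have the same record. Put $f=\rho-\rho'$ and $\delta=\eps+\max\{|f(x)|:x\in S,\ x_i\in S_i'\}$. Consider $x\in S$ with $x_i\notin S_i'$. The group $I$ of $x_i$ is not heavy. We show that $|f(x)|\lesssim\delta$ by induction on
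\[
\nu(x)=\#\{j\ne i:x_j\notin\cC_j(I)\}\le d-1.
\]
If $\nu(x)=0$, then $x\in E$ and $|f(x)|\le\eps$. Otherwise choose $j$ with $x_j\notin\cC_j(I)$. Then $(x_i,x_j)$ lies in no irregular square, so it lies in a block $I\times J$, with pivots $X$ and $Y$ say. Let $K$ and $K'$ be the $(i,j)$-slices of $\rho$ and $\rho'$ through $x$. Step~2 gives linear functionals
\[
\phi(g)=g(x_i)-\sum_{a\in X}c_ag(a),\qquad\phi'(g)=g(x_j)-\sum_{b\in Y}c_b'g(b),
\]
with bounded coefficients, such that $\phi$ is $O(\eps)$ on every column of $K$ in the block and $\phi'$ is $O(\eps)$ on every row of $K'$ in the block. Hence $\phi\otimes\phi'$ is $O(\eps)$ on both $K$ and $K'$, and so on $K-K'$. Expanding this relation expresses $f(x)$, up to $O(\eps)$, as a bounded combination of values of $f$ at two kinds of points. Points of the first kind have their $i$th coordinate in $X\subset S_i'$. Points of the second kind are obtained from $x$ by replacing $x_j$ with an element of $Y\subset\cC_j(I)$, and so have smaller $\nu$. This completes the induction.
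\end{proof}

\subsubsection{Choosing the scales}\label{sec:scales}

Each thinning multiplies the error by a constant, so we use only $O(\log\log n)$ of them. Suppose that $\beta d\ne2k$. Put
\[
F(v)=vD(v)^{d-1},\qquad H=n+n^{\beta d/(2k)}=\eps^{-1/\beta}+\eps^{-d/(2k)} .
\]
We have $F(2n)=2n$ and $F(v_*)\asymp v_*^d\asymp n^{\beta d/(2k)}$. Moreover, $F$ is proportional to a power of $v$ with the nonzero exponent $(2k-\beta d)/(2k-\beta)$. Let $\kappa$ be the absolute value of this exponent. Let $\bar v$ be the endpoint of $[v_*,2n]$ at which $F$ is larger, and index each scale $v$ by $z=|\log_2(v/\bar v)|$. Then $0\le z\le Z:=\log_2(2n/v_*)$ and $F(v)\asymp H2^{-\kappa z}$.

Use the scales with indices $z_0=0$ and
\[
z_{t+1}=\min\{Z,\ z_t+1+\lfloor\kappa z_t/(2d)\rfloor\}.
\]
They reach $Z$ in $O(\log\log n)$ steps. Starting from $G_n^d$, apply Lemma~\ref{lem:thin} along these scales in decreasing order of $v$. The step between the indices $z_t$ and $z_{t+1}$ takes
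\[
\lessapprox2^{2d(z_{t+1}-z_t)}H2^{-\kappa z_t}\lesssim H
\]
bits. Finally, record $\lfloor\rho/\eps\rfloor$ on the last grid, which has at most $v_*^d\le H$ points. Two densities with the same full record differ on $G_n^d$ by at most $C^{O(\log\log n)}\eps\lessapprox\eps$. By~\eqref{eq:sample}, the class $\cT$ has a net of radius $\lessapprox\eps$ with log-cardinality $\lessapprox H$.

\subsubsection{Finishing the proofs}\label{sec:finish}

Lowering $\beta$ enlarges $\cT$, after a change of $R$ by a constant factor. For Theorem~\ref{thm:entropy}, there are five cases.
\begin{itemize}
\item If $\beta<2k/d$, Section~\ref{sec:scales} applies and $H\asymp\eps^{-1/\beta}$.
\item If $d=2$ and $k\le\beta<2k$, lower $\beta$ to $k$ and use Section~\ref{sec:disc}.
\item If $d\ge3$ and $2k/d<\beta<2k$, replace $\beta$ by $\min(\beta,k)$, which exceeds $2k/d$. Section~\ref{sec:scales} applies and $H\asymp\eps^{-d/(2k)}$.
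\item If $\beta\ge2k$, use the classical bound $O(\delta^{-d/\beta})$ for the entropy of a H\"older ball~\cite{KT}.
\item In the borderline case, apply the first case with smoothness arbitrarily close to $\beta$.
\end{itemize}
In the first three cases, take the smallest $n$ for which the radius is at most $\delta$. This proves Theorem~\ref{thm:entropy}.

For Theorem~\ref{thm:up}, note that $\|\rho-\rho^*\|_1\le\|\rho-\rho^*\|_2$, and that $\hel^2(\rho,\rho^*)\le\|\rho-\rho^*\|_2^2/\rho_{\min}$ if $\rho^*\in\cT^+$. The radius $\delta=N^{-\gamma/(2\gamma+1)}$ satisfies $\delta^{-1/\gamma}/N=\delta^2$. Both bounds now follow from Lemma~\ref{lem:select}.

\subsection{Proofs of the lower bounds}\label{sec:lower}

\subsubsection{Perturbing an exponential kernel}

Put $\Delta(X)=\prod_{a<b}(x_b-x_a)$. Row and column operations give
\begin{equation}\label{eq:dd}
\frac{K[X,Y]}{\Delta(X)\Delta(Y)}=\det(K_{ab})_{a,b\le l},
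\end{equation}
where $K_{ab}$ is the divided difference of $K$ at $x_1,\dots,x_a$ in the first variable and at $y_1,\dots,y_b$ in the second. For smooth $K$, it is an average of $\partial_x^{a-1}\partial_y^{b-1}K/((a-1)!(b-1)!)$.

Let $K(x,y)=f(x)g(y)e^{\tau xy}$ on $[0,1]^2$, where $\tau>0$ and $f,g$ are smooth and positive. Expand the exponential and apply the Cauchy--Binet formula. Generalized Vandermonde determinants at nonnegative points are nonnegative, so keeping only the first term gives $K[X,Y]\ge c\Delta(X)\Delta(Y)$. The entries in~\eqref{eq:dd} are bounded. This proves the following fact.
\begin{enumerate}
\item[(P)] Add to $K$ a function whose divided differences of order at most $k$ in each variable are $O(\eta)$. Then each minor of order at most $r$ is multiplied by $1+O(\eta)$.
\end{enumerate}
Below, $\eta$ is a sufficiently small positive constant.

\subsubsection{Proof of Theorem~\ref{thm:grid-low}}

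Let $1\le u\le n$. Place $\lfloor n/u\rfloor$ copies of the matrix $(e^{ab/u^2})_{a,b\le u}$ along the diagonal, with zeros elsewhere. Among the nonzero cells, form $\asymp nu$ disjoint pairs. In each pair, add $\pm\delta$ to one cell and $\mp\delta$ to the other, where
\[
\delta=\eta\min\{u^{-2k},(nu/N)^{1/2}\}.
\]
On the grid $\{1/u,\dots,1\}^2$, the divided differences of this perturbation that occur in (P) are $O(\delta u^{2k})=O(\eta)$. So each diagonal block remains $\TP_r$. Every minor of the full matrix is zero or a product of minors of the blocks, so the full matrix is $\TP_r$ as well.

Divide by the total mass, which is $\asymp nu$ and does not depend on the signs. Each pair then defines a perturbation with $\int g_t^2/\rho_0\asymp\delta^2/(nu)\le\eta^2/N$. Lemma~\ref{lem:assouad} gives the lower bound $c\delta^2$. For $u=\min\{n,\lceil(N/n)^{1/(4k+1)}\rceil\}$, this is $\gtrsim\psi(n,N)$.

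\subsubsection{Proof of Theorem~\ref{thm:low}}

Let $\rho_0\propto\exp(\tau\sum_{i<j}x_ix_j)$. Its slices have the form required in (P), with uniform constants. As $\tau\to0$, the density tends to one in every $C^m$ norm, and the ratios of corresponding minors of parallel slices tend to one uniformly. Fix $\tau>0$ so small that $\rho_0$ meets the constraints involving $R$, $L$ and $\rho_{\min}$ with room to spare. In each construction below, $\varphi$ is a nonzero smooth function with integral zero, supported inside the unit interval or the unit cube.

\emph{Univariate perturbations.} Divide $[0,1]$ into intervals of length $w\asymp N^{-1/(2\beta+1)}$, with left endpoints $\xi_t$. Let $\rho_{0,1}$ be the first marginal of $\rho_0$, and put
\[
g_t(x)=\eta w^\beta\varphi\Big(\frac{x_1-\xi_t}{w}\Big)\frac{\rho_0(x)}{\rho_{0,1}(x_1)} .
\]
Then $\int g_t=0$. The density $\rho_0+\sum_t\pm g_t$ is $\rho_0$ times a function of $x_1$ that is within $O(\eta)$ of one in the $\beta$-H\"older norm. Every minor is multiplied by $1+O(\eta)$, so the density lies in $\cT^+$. Since $N\int g_t^2/\rho_0\asymp\eta^2$, Lemma~\ref{lem:assouad} gives the lower bounds $cw^{2\beta}$ and $cw^\beta$ for the two losses.

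\emph{Multivariate perturbations.} Put $\bar\beta=\max(\beta,2k)$. Divide $[0,1]^d$ into cubes of side $w\asymp N^{-1/(2\bar\beta+d)}$, with lower corners $\xi_t$, and put $g_t(x)=\eta w^{\bar\beta}\varphi((x-\xi_t)/w)$. The sums $\sum_t\pm g_t$ are $O(\eta)$ in both the $\beta$-H\"older norm and the $C^{2k}$ norm. By (P), $\rho_0+\sum_t\pm g_t\in\cT^+$. Lemma~\ref{lem:assouad} gives the lower bounds $cw^{2\bar\beta}$ and $cw^{\bar\beta}$.

Since $\gamma=\min(\beta,\bar\beta/d)$, the two constructions prove the theorem.

\subsubsection{Proof of Proposition~\ref{prop:needed}}

We perturb along an antidiagonal hyperplane, a device familiar from the entropy of monotone functions~\cite{GW}. Keep $\rho_0$ as above, and divide $[0,1]^d$ into cubes of side $w\asymp N^{-1/(4k+d-2)}$. Let $\zeta\ge0$ be smooth, compactly supported and equal to one on $[-d,d]$. Define $\Phi$ by $\Phi^{(2k)}(y)=w^{-1}\zeta((y-d/2)/w)$, with $\Phi$ and its lower derivatives vanishing at zero. Its derivatives of order at most $2k-1$ are $O(1)$ on $[0,d]$.

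For the $\asymp w^{1-d}$ cubes that meet the hyperplane $\sum_ix_i=d/2$, put $g_t(x)=\eta^2w^{2k-1}\varphi((x-\xi_t)/w)$. Consider
\[
g(x)=\eta\,\Phi(x_1+\dots+x_d)+\textstyle\sum_t\pm g_t(x).
\]
The derivatives of $g$ of order at most $2k-1$ are $O(\eta)$. Also $\partial_i^k\partial_j^kg\ge0$, because on the selected cubes the first term contributes $\eta/w$ and the second $O(\eta^2/w)$.

For a slice of $\rho_0+g$, every entry in~\eqref{eq:dd} therefore changes by $O(\eta)$, except $K_{rr}$, which can only increase. The cofactor of $K_{rr}$ is a normalized minor of order $k$, so it is positive. Hence $\rho_0+g$ is $\TP_r$ in pairs. Its integral is $1+O(\eta)$ and does not depend on the signs. After normalization it is at least $\rho_{\min}$, and it is $\beta$-H\"older with constant $R$ since $\beta\le2k-1$. Lemma~\ref{lem:assouad} gives the lower bound $cw^{1-d}w^{4k-2+d}=cw^{4k-1}$. Finally, $(4k-1)/(4k+d-2)<4k/(4k+d)$ exactly when $d>4k$.

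\section{Conclusion and discussion}\label{sec:concl}

In the class studied here, total positivity of order $r$ acts like $2r-2$ derivatives on the interactions between the variables, and it does nothing for univariate factors. The minimax rate is the slower of the two resulting rates, and the univariate one takes over when $r\ge1+\beta d/2$.

Three questions remain. First, for $d\ge3$ we have not determined the rate without comparable slices. Proposition~\ref{prop:needed} shows that it can be slower at a fixed order. We expect, but have not proved, that densities that are totally positive of all orders in pairs still have the univariate exponent. Second, our estimators search over nets, and unlike those of~\cite{HMRR} they do not run in polynomial time. An efficient estimator for $r\ge3$ would be valuable. Third, we have not optimized the logarithmic factors or the dependence of the constants on $d$ and $r$, and the borderline case is settled only up to $N^{o(1)}$.

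\appendix
\section{Existing results}\label{sec:tools}

\begin{lemma}[Whitney~\cite{Whi}; see also {\cite[Section~4]{BGKP}}]\label{lem:whitney}
Every finite $\TP_r$ matrix is a limit of matrices whose minors of order at most $r$ are all positive.
\end{lemma}

\begin{lemma}[Le Cam--Birg\'e~\cite{Bir}; Yatracos, see {\cite[Chapters~6 and~7]{DL}}]\label{lem:select}
Let $\mathcal M$ be a finite set of densities. There are estimators $\hat q$ and $\check q$ with values in $\mathcal M$ such that, for $N$ independent observations from any density $q^*$,
\begin{align*}
\E\,\hel^2(\hat q,q^*)&\le C\Big(\min_{q\in\mathcal M}\hel^2(q,q^*)+\frac{1+\log|\mathcal M|}{N}\Big),\\
\E\|\check q-q^*\|_1&\le C\Big(\min_{q\in\mathcal M}\|q-q^*\|_1+\sqrt{\frac{1+\log|\mathcal M|}{N}}\Big),
\end{align*}
where $C$ is universal.
\end{lemma}

\begin{lemma}[Assouad; see {\cite[Section~2.7]{Tsy}}]\label{lem:assouad}
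Let $\rho_0$ be a density. Let $g_1,\dots,g_m$ have disjoint supports and satisfy $\int g_t=0$, $|g_t|\le\rho_0/2$ and $N\int g_t^2/\rho_0\le1$. Over the $2^m$ densities $\rho_0+\sum_t\pm g_t$, the minimax risk from $N$ observations is at least $c\sum_t\int g_t^2/\rho_0$ in squared Hellinger distance, and at least $c\sum_t\int|g_t|$ in $L^1$ distance, where $c>0$ is universal.
\end{lemma}

This form follows from the usual one because both losses split over the supports of the $g_t$, and the sample laws for neighboring sign vectors have bounded Kullback--Leibler divergence.

\begin{thebibliography}{99}\small

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar. Totally positive kernels, P\'olya frequency functions, and their transforms. arXiv:2006.16213.

\bibitem{Bir} L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.

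\bibitem{DL} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{FGS} B.~Fang, A.~Guntuboyina and B.~Sen. Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy--Krause variation. \emph{Ann. Statist.} 49, 2021.

\bibitem{GW} F.~Gao and J.~A. Wellner. Entropy estimate for high-dimensional monotonic functions. \emph{J. Multivariate Anal.} 98, 2007.

\bibitem{GT} S.~A. Goreinov and E.~E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. \emph{Contemp. Math.} 280, 2001.

\bibitem{Monge} J.-C. H\"utter, C.~Mao, P.~Rigollet and E.~Robeva. Estimation of Monge matrices. \emph{Bernoulli} 26, 2020.

\bibitem{HMRR} J.-C. H\"utter, C.~Mao, P.~Rigollet and E.~Robeva. Optimal rates for estimation of two-dimensional totally positive distributions. \emph{Electron. J. Stat.} 14:2600--2652, 2020.

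\bibitem{Kar} S.~Karlin. \emph{Total Positivity}, Vol.~I. Stanford University Press, 1968.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9, 1959.

\bibitem{KR} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.} 10, 1980.

\bibitem{KT} A.~N. Kolmogorov and V.~M. Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.

\bibitem{LZRG} Q.-T. Le, L.~Zheng, E.~Riccietti and R.~Gribonval. Butterfly factorization with error guarantees. arXiv:2411.04506.

\bibitem{LYMHY} Y.~Li, H.~Yang, E.~Martin, K.~Ho and L.~Ying. Butterfly factorization. \emph{Multiscale Model. Simul.} 13, 2015.

\bibitem{MR} P.-G. Martinsson and V.~Rokhlin. A fast direct solver for boundary integral equations in two dimensions. \emph{J. Comput. Phys.} 205, 2005.

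\bibitem{MB} E.~Michielssen and A.~Boag. A multilevel matrix decomposition algorithm for analyzing scattering from large structures. \emph{IEEE Trans. Antennas Propag.} 44, 1996.

\bibitem{MD} A.~M\"osching and L.~D\"umbgen. Estimation of a likelihood ratio ordered family of distributions. arXiv:2007.11521.

\bibitem{NC} T.~Nagler and C.~Czado. Evading the curse of dimensionality in nonparametric density estimation with simplified vine copulas. \emph{J. Multivariate Anal.} 151, 2016.

\bibitem{RSTU} E.~Robeva, B.~Sturmfels, N.~Tran and C.~Uhler. Maximum likelihood estimation for totally positive log-concave densities. arXiv:1806.10120.

\bibitem{Tsy} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VL} R.~A. Vandermeulen and A.~Ledent. Beyond smoothness: incorporating low-rank analysis into nonparametric density estimation. arXiv:2204.00930.

\bibitem{VTA} R.~A. Vandermeulen, W.~M. Tai and B.~Aragam. Breaking the curse of dimensionality in structured density estimation. arXiv:2410.07685.

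\bibitem{Whi} A.~M. Whitney. A reduction theorem for totally positive matrices. \emph{J. Analyse Math.} 2, 1952.

\end{thebibliography}
\end{document}
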